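\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oR}{\overline{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Single rank deviations for overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Overpartitions, rank, $M_2$-rank, Appell--Lerch series, mock modular forms}

\begin{abstract}
We give one formula, free of roots of unity, for every single overpartition rank deviation modulo $M$, and we study how far any such formula can be shortened. The number of Appell--Lerch series in ours is the least possible when $M$ is prime. In general the least number is $Me^{-\Theta(\omega(M))}$ for residues $0\le a\le M/3$, where $\omega(M)$ counts the prime divisors of $M$. In particular, the known formulas for pairs of deviations have no analogue for single deviations with boundedly many Appell--Lerch series.
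\end{abstract}

\maketitle

\section{Introduction}

Dyson's rank of a partition is obtained by subtracting the number of parts from the largest part. Hickerson and Mortenson \cite{hm2} studied how far the number of partitions with rank $a$ modulo $M$ deviates from its average over $a$. They showed that the generating function of this deviation is a sum of theta quotients and a bounded number of Appell--Lerch series
\begin{equation}\label{al}
m(x,q,z):=\frac{1}{j(z;q)}\sum_{r\in\Z}\frac{(-1)^rq^{\binom r2}z^r}{1-q^{r-1}xz}.
\end{equation}
Here $|q|<1$, $(x;q)_\infty:=\prod_{k\ge0}(1-xq^k)$ and
\[
j(z;q):=(z;q)_\infty(q/z;q)_\infty(q;q)_\infty=\sum_{r\in\Z}(-1)^rq^{\binom r2}z^r.
\]
We write $J_n:=(q^n;q^n)_\infty$ and $j(z_1,z_2;q):=j(z_1;q)j(z_2;q)$. The symbol $\chi(X)$ is $1$ or $0$ according as $X$ holds or not.

This paper concerns overpartitions, in which one may overline the first occurrence of each part. Let $\overline p(n)$ count the overpartitions of $n$. For $d\ge1$ put
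\begin{equation}\label{gen}
\oR_d(z;q):=\frac{J_2}{J_1^2}\Bigl(1+2\sum_{n\ge1}\frac{(1-z)(1-z^{-1})(-1)^nq^{n^2+dn}}{(1-zq^{dn})(1-z^{-1}q^{dn})}\Bigr)=:\sum_{k,n}\overline N_d(k,n)z^kq^n.
\end{equation}
For $d=1$ and $d=2$ this generates the rank and the $M_2$-rank of overpartitions \cite{Lo1,Lo2}. For general $d$ see \cite{jss}. For $M\ge2$ the rank deviations are
\[
\oD_d(a,M):=\sum_{n\ge0}\Bigl(\sum_{k\equiv a\ (\mathrm{mod}\ M)}\overline N_d(k,n)-\frac{\overline p(n)}M\Bigr)q^n.
\]
By symmetry we may assume that $0\le a\le M/2$.

Lovejoy and Osburn \cite{lo} evaluated the pairs $\oD_d(a,M)+\oD_d(a-1,M)$ for $d=1,2$, using theta quotients and at most two Appell--Lerch series. Allen, Osburn and Storzer \cite{aos} did the same for all $d$. They also wrote a single deviation as an alternating sum of pairs when $M$ is odd. When $M$ is even they wrote it in terms of $\oR_d(-1;q)$ and Appell--Lerch series twisted by $M$-th roots of unity \cite[Section 4]{aos}. Formulas for single deviations were stated earlier by Zhang \cite{hz}, but it is pointed out in \cite{lo} that they rest on an incorrect identity.

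One would like a formula for a single deviation that is as short as the formulas for pairs. We show that there is none, and we determine closely how short a formula can be. We begin with an explicit one. Set
\[
\oD^{\,*}_d(a,M):=\oD_d(a,M)-\chi(M\text{ even})\frac{(-1)^a}{M}\oR_d(-1;q).
\]
The subtracted term cancels in a pair, and for $d=1,2$ it is given by Hurwitz class numbers \cite{bl2}. Let $\sigma(k):=0$ if $M\mid k$. Otherwise let
\[
\sigma(k):=\begin{cases}\sgn\sin(\pi k/M)&\text{if $M$ is odd},\\ 1-2\{k/M\}&\text{if $M$ is even},\end{cases}
\]
where $\{\cdot\}$ is the fractional part. Define
\begin{equation}\label{gamma}
\gamma(k)=\gamma_{a,M}(k):=(-1)^{k+a+1}\bigl(\sigma(k-a)+\sigma(k+a)\bigr).
\end{equation}
As in \cite{hm1,lo}, let
\[
\Delta(x,z_1,z_0;q):=\frac{z_0(q;q)_\infty^3\,j(z_1/z_0,xz_0z_1;q)}{j(z_0,z_1;q)\,j(xz_0,xz_1;q)}.
\]
For integers $N\ge1$ and $b$, put $Q:=q^{2N^2}$, $x_b:=(-1)^{N+1}q^{N(N-b)}$ and
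\begin{equation}\label{Theta}
\begin{aligned}
\Theta_b^N(z):={}&\frac{j(x_b;Q)}{2N}\sum_{t=1}^{2N-1}\Delta(x_b,x_b^tz,z;Q)\\
&+\frac{J_{2N^2}^3}{j(z,x_bz;Q)}\sum_{t=1}^{N-1}\frac{(-1)^tq^{t^2+bt}j(q^{-2Nt}x_bz,q^{2Nt}z;Q)}{j(q^{2Nt};Q)}.
\end{aligned}
\end{equation}
Parameters are called generic if they produce no poles.

\begin{theorem}\label{formula}
Let $2N=\operatorname{lcm}(2,dM)$. For generic $z_k$, for instance $z_k=q$, we have
\begin{equation}\label{main}
\begin{aligned}
\oD^{\,*}_d(a,M)={}&2\sum_{\substack{0<k<N/d\\ dk\ \mathrm{even}}}(-1)^{\frac{dk}2}\gamma(k)\,q^{-\frac{d^2k^2}4}\,m(x_{dk},q^{2N^2},z_k)\\
&+2\frac{J_2}{J_1^2}\sum_{0<k<N/d}\gamma(k)\,\Theta_{dk}^N(z_k).
\end{aligned}
\end{equation}
\end{theorem}

Let $L$ be the number of non-zero terms in the first sum. From \eqref{gamma},
\[
L=\frac{M+1}2-\max(a,1)\quad(M\text{ odd}),\qquad L=\frac{\gcd(d,2)}{4}M+O(1)\quad(M\text{ even}).
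\]
All implied constants in this paper are absolute unless they arise inside the proof of Lemma \ref{indep}.

We now compare \eqref{main} with all other formulas of its kind. Write $q=e(\tau)$, where $e(x):=e^{2\pi ix}$. Let $\T$ be the ring of finite sums of terms $q^rF(\tau)$. Here $r\in\Q$, and $F$ is holomorphic on the upper half-plane and transforms with some weight in $\frac12\Z$ on a congruence subgroup. This ring contains every theta quotient whose arguments are roots of unity times rational powers of $q$. Consider expressions
\begin{equation}\label{shape}
T_0+\sum_{i=1}^KT_i\,m(\alpha_iq^{r_i},\beta_iq^{s_i},z_i),\qquad T_0,\dots,T_K\in\T,
\end{equation}
where $r_i\in\Q$, $s_i\in\Q_{>0}$, $\alpha_i$ and $\beta_i$ are roots of unity, and $z_i$ is a root of unity times a rational power of $q$.

Let $\ell$ be the least $K$ for which $\oD^{\,*}_d(a,M)$ has the form \eqref{shape} with all $\alpha_i,\beta_i\in\{\pm1\}$. The Appell--Lerch series in the main theorems of \cite{aos,lo} are of this type. Let $\ell'$ be the least $K$ when all roots of unity are allowed. Thus $\ell'\le\ell\le L$. Let $\omega(M)$ be the number of distinct primes dividing $M$.

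\begin{theorem}\label{optimal}
There is an absolute constant $c>0$ such that, for all $d$, $M$ and $a$,
\begin{equation}\label{bounds}
2^{-\omega(M)}L\ \ll\ \ell\ \ll\ e^{-c\,\omega(M)}M.
\end{equation}
Moreover, $\ell=L$ if $M$ is prime, and also if $M$ is odd and $2L\le4^{-\omega(M)}M$.
\end{theorem}

\begin{theorem}\label{twisted}
For all $d$, $M$ and $a$ we have $\ell'\gg\min(L,M^{1/3})$. If $M$ is even and $d\in\{1,2\}$, then $\oD_d(a,M)$ itself is not of the form \eqref{shape} for any $K$.
\end{theorem}

Since $8^{\omega(M)}=M^{o(1)}$, these theorems give the following.

\begin{corollary}
Uniformly in $d$, $M$ and $a$, we have $\ell=L^{1-o(1)}$ and $\ell'\to\infty$ as $L\to\infty$. If $L\geq1$, and $M$ is even or $a\le M/3$, then
\[
\log(M/\ell)\asymp\omega(M).
\]
\end{corollary}

\begin{remark}
For odd $M$, the Appell--Lerch part of \eqref{main} can also be obtained by summing the pairs of \cite{aos,lo}. What is new in Theorem \ref{formula} is that one formula covers all parities and contains no roots of unity. The upper bound in \eqref{bounds} shows that summing pairs is exponentially wasteful when $M$ has many prime factors. Its proof is constructive.
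\end{remark}

\begin{remark}
We do not determine the best constant $c$. Nor do we know whether $\ell'=L^{1-o(1)}$.
\end{remark}

Non-holomorphic parts were used to study the modularity of overpartition rank differences in \cite{bl1,dewar}. We use them to turn the computation of $\ell$ into a question about writing $\gamma$ in terms of few arithmetic progressions.

Section 2 evaluates the Lambert series that we need and proves an independence lemma for mock modular forms. Section 3 contains the proofs of Theorems \ref{formula}--\ref{twisted}. In Section 4 we return to pairs and work out the moduli $7$ and $9$.

\section{Preliminaries}

We use the relations $j(q/z;q)=j(z;q)$ and $j(qz;q)=-z^{-1}j(z;q)$, together with two known facts about \eqref{al}. The first is \cite[Theorem 3.3]{hm1}.

\begin{lemma}\label{switch}
For generic parameters, $m(x,q,z_1)-m(x,q,z_0)=\Delta(x,z_1,z_0;q)$.
\end{lemma}

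For the second, let $\kappa\in\{\frac12,\frac32\}$. Call a holomorphic function $f$ \emph{mock of weight $\kappa$} if
\begin{equation}\label{completion}
f(\tau)+T(\tau)+\frac{i}{\sqrt2}\int_{-\overline\tau}^{i\infty}\frac{g(w)\,dw}{(-i(w+\tau))^{\kappa}}
\end{equation}
transforms with weight $\kappa$ on a congruence subgroup. Here $T\in\T$, and $g=\sum_{\nu\geq 0} a(\nu)q^\nu$ is a holomorphic modular form of weight $2-\kappa$, cuspidal if $\kappa=\frac12$. We call the formal series
\[
\sum_{\nu>0}\nu^{\kappa-1}a(\nu)q^{-\nu}
\]
the \emph{tail} of $f$. A mock function of weight $\frac12$ with zero tail lies in $\T$.

In the notation of Zwegers we have $m(e(u-v),q,e(v))=iq^{1/8}e(\frac{v-u}2)\mu(u,v;\tau)$. His completion of $\mu$ \cite[Theorems 1.11 and 1.16]{zw}, specialized to torsion points, reads as follows.

\begin{lemma}\label{zwegers}
Let $m(\alpha q^r,\beta q^s,z)$ be as in \eqref{shape}, and put $\lambda=\frac12-\frac rs$. Then $q^{-s\lambda^2/2}m(\alpha q^r,\beta q^s,z)$ is mock of weight $\frac12$ with tail
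\begin{equation}\label{tail}
\sum_{n\in\Z}\sgn(n+\lambda)(-\alpha)^n\beta^{-\binom{n+1}2}q^{-s(n+\lambda)^2/2}.
\end{equation}
\end{lemma}

We next evaluate a family of Lambert series by splitting the summation into residue classes, a device going back to Atkin and Swinnerton-Dyer \cite{asd}. Let $g:\Z\to\C$ be odd and periodic. Then $f_g(y):=\sum_{k\ge0}g(k)y^k$ is a rational function, and it is regular at $y=1$ because $g$ has mean zero. Put
\[
S_d(g):=\frac{J_2}{J_1^2}\sum_{n\in\Z}(-1)^nq^{n^2}f_g(q^{dn}).
\]
Note that $S_d(g)$ is linear in $g$ and does not depend on a choice of period.

\begin{proposition}\label{key}
If $g$ is odd and has period $M$, then $S_d(g)$ equals the right-hand side of \eqref{main} with $g$ in place of $\gamma$.
\end{proposition}

\begin{proof}
Set
\[
\Sigma_b:=\frac{N-b}{2N}+\sum_{n\ne0}\frac{(-1)^nq^{n^2+bn}}{1-q^{2Nn}}.
\]
The first term is the constant term of $y^b/(1-y^{2N})$ as a Laurent series in $\log y$. Replacing $n$ by $-n$ gives $\Sigma_{2N-b}=-\Sigma_b$. Since $2N/d$ is a period of $g$, we get
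\[
S_d(g)=\frac{J_2}{J_1^2}\sum_{0<k<2N/d}g(k)\Sigma_{dk}=2\frac{J_2}{J_1^2}\sum_{0<k<N/d}g(k)\Sigma_{dk}.
\]
Now $j(q^{b+1};q^2)$ vanishes for odd $b$ and equals $(-1)^{b/2}q^{-b^2/4}J_1^2/J_2$ for even $b$. So it suffices to prove
\begin{equation}\label{Sigma}
\Sigma_b=j(q^{b+1};q^2)\,m(x_b,Q,z)+\Theta_b^N(z).
\end{equation}

Write $x=x_b$, $j(\cdot)=j(\cdot\,;Q)$ and $y_t=Qq^{2Nt}/x$. For generic $w$, the substitution $n=Nr+t$ gives
\[
\sum_{n\in\Z}\frac{(-1)^nq^{n^2+bn}}{1-wq^{2Nn}}=\sum_{t=0}^{N-1}(-1)^tq^{t^2+bt}\sum_{r\in\Z}\frac{(-1)^rQ^{\binom r2}y_t^r}{1-Q^{r-1}wxy_t}.
\]
By Lemma \ref{switch}, extended by continuity if $j(y_t)=0$, the inner sum is
\[
j(y_t)\,m(wx,Q,z)+\frac{J_{2N^2}^3\,j(q^{-2Nt}xz)\,j(q^{2Nt}wz)}{j(z)\,j(wxz)\,j(q^{2Nt}w)}.
\]
The same substitution shows that $\sum_t(-1)^tq^{t^2+bt}j(y_t)=j(q^{b+1};q^2)$.

Subtract $1/(1-w)$ from both sides and let $w\to1$. The quotients with $t\ge1$ give the second line of \eqref{Theta}. Since $J_{2N^2}^3/j(w)=(1-w)^{-1}+O(w-1)$, the quotient with $t=0$ leaves
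\[
\mathcal E(z):=E(xz)-E(z),\qquad\text{where }E(z):=zj'(z)/j(z).
\]
It remains to identify $\mathcal E(z)+\frac{N-b}{2N}$ with the first line of \eqref{Theta}. We have $E(Qz)=E(z)-1$ and $x^{2N}=Q^{N-b}$, so $\sum_{t=0}^{2N-1}\mathcal E(x^tz)=b-N$. Hence
\[
\mathcal E(z)+\frac{N-b}{2N}=\frac1{2N}\sum_{t=1}^{2N-1}\bigl(\mathcal E(z)-\mathcal E(x^tz)\bigr).
\]
Finally, we claim that $\mathcal E(z)-\mathcal E(z')=j(x)\Delta(x,z',z;Q)$. Both sides vanish if $x\in Q^\Z$. Otherwise, as functions of $z\in\C^*/Q^\Z$, both have only simple poles, at $1$ and $1/x$. Both are asymptotic to $1/(1-z)$ at $z=1$, and both vanish at $z=z'$. Their difference is therefore an elliptic function with at most one simple pole and with a zero, so it vanishes. This proves \eqref{Sigma}.
\end{proof}

The next lemma shows that allowing coefficients in $\T$ gains nothing over allowing constants. It uses the divergent expansions of Eichler integrals at rational points, as in Lawrence and Zagier \cite{lz}.

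\begin{lemma}\label{indep}
Mock functions $f_1,\dots,f_K$ whose tails are linearly independent over $\C$ are, together with $1$, linearly independent over $\T$.
\end{lemma}

\begin{proof}
Suppose that $T_0+\sum_iT_if_i=0$ with $T_1,\dots,T_K$ not all zero. We may assume $T=0$ in \eqref{completion} for each $f_i$. Let $f_i$ have weight $\kappa_i$, associated form $g_i$ and tail $\sum b_i(\nu)q^{-\nu}$. Choose $W\geq1$ so that all the modular objects involved have period $W$ and trivial multiplier under $\tau\mapsto\widetilde\tau:=\tau/(W\tau+1)$. The $f_i$ then have period $W$ as well. Put $\xi=-i(\tau+1/W)$. A change of variable in \eqref{completion} gives
\[
f_i(\widetilde\tau)=(iW\xi)^{\kappa_i}\Bigl(f_i(\tau)-\frac1{\sqrt2}\int_0^\infty\frac{g_i(1/W+iv)}{(\xi+v)^{\kappa_i}}\,dv\Bigr).
\]
The constant term of $g_i$, if there is one, contributes a multiple of $\xi^{-1/2}$ to the integral. For the rest we use Taylor's formula for $(1+v/\xi)^{-\kappa_i}$. Thus, as $\xi\to\infty$ with $\operatorname{Re}\xi>0$, the integral has an asymptotic expansion equal to a non-zero constant times $\rho_i:=\sum_{n\ge0}r_i(n)\xi^{-n-1/2}$, where for large $n$
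\begin{equation}\label{moments}
r_i(n)=(-1)^n\,\Gamma(n+\tfrac12)\sum_{\nu>0}b_i(\nu)e(\nu/W)(2\pi\nu)^{-n-1/2}.
\end{equation}

Fix $\tau_0$ with $T_i(\widetilde\tau_0)\ne0$ for some $i\ge1$, and let $\tau\to\infty$ through $\tau_0+W\Z_{\ge0}$. Along this sequence $f_i(\tau)$ is constant. Also, a term $q^rF$ of weight $k$ takes the value $e(r\widetilde\tau)(iW\xi)^kF(\tau_0)$ at $\widetilde\tau$, and this is a convergent Laurent series in $\xi^{-1/2}$. Our relation, evaluated at $\widetilde\tau$, therefore yields an identity of formal series
\begin{equation}\label{formal}
\psi_0+\sum_{i=1}^K\psi_i\rho_i=0,
\end{equation}
in which the $\psi_i$ are convergent Laurent series in $\xi^{-1/2}$ and $\psi_1,\dots,\psi_K$ are not all zero.

After a constant linear change of the $\rho_i$, we may assume that the least exponents $\nu_i$ with $b_i(\nu_i)\neq0$ are distinct. By \eqref{moments}, $|r_i(n)|\asymp\Gamma(n+\frac12)(2\pi\nu_i)^{-n}$ for large $n$. Among the $i\geq1$ with $\psi_i\ne0$ take the one with $\nu_i$ least, and let $C\xi^h$ be the leading term of $\psi_i$. The $r_i(n)$ grow factorially, while the coefficients of $\psi_i$ grow at most exponentially. Hence the coefficient of $\xi^{h-n-1/2}$ in $\psi_i\rho_i$ is asymptotic to $Cr_i(n)$. In every other term of \eqref{formal} this coefficient is smaller by an exponential factor. This is a contradiction.
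\end{proof}

Suppose now that a mock function $f$ has the form \eqref{shape}. Then
\begin{equation}\label{span}
\text{the tail of $f$ is a $\C$-linear combination of the $K$ corresponding series \eqref{tail}.}
\end{equation}
Indeed, if one of these $K$ tails depends on the others, then its Appell--Lerch series can be eliminated modulo $\T$. Once the remaining tails are independent, Lemma \ref{indep} gives \eqref{span}.

\section{Proofs of Theorems \ref{formula}, \ref{optimal} and \ref{twisted}}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $\zeta$ run over the $M$-th roots of unity. By orthogonality, $\oD^{\,*}_d(a,M)=\frac1M\sum_{\zeta\ne\pm1}\zeta^{-a}\oR_d(\zeta;q)$. The function
\[
\frac{(1-\zeta)(1-\zeta^{-1})y}{(1-\zeta y)(1-\zeta^{-1}y)}=\frac{1-\zeta}{1+\zeta}\sum_{k\ge0}(\zeta^k-\zeta^{-k})y^k
\]
is invariant under $y\mapsto1/y$ and equals $1$ at $y=1$. So \eqref{gen} gives $\oD^{\,*}_d(a,M)=S_d(g)$ with $g(k)=u(k-a)+u(k+a)$, where
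\[
u(k):=\frac1M\sum_{\zeta\ne-1}\frac{1-\zeta}{1+\zeta}\,\zeta^k.
\]
The function $u$ is odd, has period $M$, and satisfies
\begin{equation}\label{rec}
u(k)+u(k+1)=\chi(M\mid k)-\chi(M\mid k+1)-\chi(M\text{ even})\frac{2(-1)^k}M.
\end{equation}
Induction from $u(0)=0$ gives $u(k)=(-1)^{k+1}\sigma(k)$. Thus $g=\gamma$, and Proposition \ref{key} applies.
\end{proof}

For a periodic function $G$ on $\Z$, let $\widehat G(\zeta)$ be the mean value of $G(k)\zeta^{-k}$. Let $\Pi_nG$ be the average of the translates of $G$ by multiples of $n$. The proof above shows that
\begin{equation}\label{fourier}
\widehat\gamma(\zeta)=\frac1M\,\frac{1-\zeta}{1+\zeta}\,(\zeta^a+\zeta^{-a})\qquad(\zeta^M=1,\ \zeta\ne-1).
\end{equation}

By a \emph{phase} we mean a function $\phi$ on $\Z$ that vanishes off a residue class $k_0+h\Z$ and satisfies
\[
\phi(k_0+hn)=\alpha^n\beta^{\binom n2}
\]
for some roots of unity $\alpha$ and $\beta$. It is \emph{real} if $\alpha,\beta\in\{\pm1\}$, and it is a \emph{progression} if $\alpha=\beta=1$. A real phase is a linear combination of at most four progressions. From now on
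\[
G(k):=\chi(dk\text{ even})\,\gamma(k).
\]

\begin{proposition}\label{reduce}
The function $G$ is a linear combination of at most $\ell'$ functions $\phi(k)-\phi(-k)$ with $\phi$ a phase. It is also a linear combination of at most $\ell$ such functions with $\phi$ a real phase. In particular, $\ell'\ge1$ if $L\ge1$.
\end{proposition}

\begin{proof}
By Theorem \ref{formula} and Lemma \ref{zwegers}, $\oD^{\,*}_d(a,M)$ is mock with tail
\[
2\sum_{k>0,\ dk\text{ even}}(-1)^{dk/2}\gamma(k)q^{-d^2k^2/4}.
\]
We compare coefficients of $q^{-d^2k^2/4}$ in \eqref{span}. In \eqref{tail}, this coefficient comes from the $n$ with $n+\lambda=\pm dk/\sqrt{2s}$. There are none if $\sqrt{2s}$ is irrational. Otherwise, the $k\in\Z$ for which $dk$ is even and $n=dk/\sqrt{2s}-\lambda$ is an integer form a residue class or the empty set. On this class, $(-1)^{dk/2}(-\alpha)^n\beta^{-\binom{n+1}2}$ is a constant multiple of a phase $\phi$, which is real if $\alpha,\beta=\pm1$. So the coefficient, multiplied by $(-1)^{dk/2}$, is a constant multiple of $\phi(k)-\phi(-k)$. This gives the assertion for $k>0$, and hence for all $k$ because $G$ is odd.
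\end{proof}

Two lemmas on progressions will give the two sides of \eqref{bounds}. For each prime $p\mid n$, choose $h_p\in\Z/n\Z$ of order $p$. Let $\nabla$ be the product of the operators $F(k)\mapsto F(k)-F(k+h_p)$. Then $\nabla$ annihilates the indicator function of every coset in $\Z/n\Z$ with more than one element. It multiplies the size of a support by at most $2^{\omega(n)}$. This operator is familiar from the theory of vanishing sums of roots of unity; see \cite{lm}.

\begin{lemma}\label{lower}
Let $F$ be a linear combination of $K$ progressions with $|F|\le2$, and let $\zeta$ be a primitive $n$-th root of unity, $n\geq2$. Then $K\ge2^{-\omega(n)-2}\,n\,|\widehat F(\zeta)|$.
\end{lemma}

\begin{proof}
Replacing $F$ by $\Pi_nF$ preserves the hypotheses and $\widehat F(\zeta)$, so we may work on $\Z/n\Z$. Put $w=\omega(n)$. The function $\nabla F$ is supported on at most $2^wK$ points and is bounded by $2^{w+1}$. Hence
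\[
n|\widehat F(\zeta)|\prod_{p\mid n}|1-\zeta^{h_p}|\le2^{2w+1}K.
\]
Choose $h_p$ so that $|1-\zeta^{h_p}|=2\cos(\pi/2p)$ for odd $p$. The factor at $p=2$ is $2$. Since $\prod_{p>2}\cos(\pi/2p)\geq1-\sum_{p>2}\pi^2/(8p^2)>\frac12$, the product is at least $2^{w-1}$.
\end{proof}

In the next proof, the idea of interpolating near the mean and then correcting a sparse set is taken from Alman and Williams \cite{aw}; compare \cite{dl}. The repeated change of base is what gives a saving that is exponential in $\omega(n)$.

\begin{lemma}\label{upper}
For an absolute $c>0$, the function $k\mapsto\{k/n\}$ is a linear combination of $O(ne^{-c\,\omega(n)})$ progressions.
\end{lemma}

\begin{proof}
We may assume that $w=\omega(n)$ is large. Regard $k$ as uniformly distributed modulo $n$. Its residues $k_1,\dots,k_w$ modulo the prime powers exactly dividing $n$ are independent. Call a function \emph{low} if it is a sum of functions, each depending on at most $w/2$ of the $k_i$. Each summand has a period at most $n/\lceil w/2\rceil!$. So a low function is a linear combination of at most $2^wn/\lceil w/2\rceil!=O(ne^{-w})$ progressions. Each residue class modulo $n$ can be corrected with one further progression. It is therefore enough to show that $\{k/n\}$ agrees with a low function outside a set of density $O(e^{-cw})$.

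For an integer $B\geq2$, let $\mathcal P(B)$ be the set of products $\prod_i\psi_i(k_i)$ in which each $\psi_i$ takes values in the $B^2$-th roots of unity. We need the following observation.

\smallskip
$(*)$ \emph{Let $I$ be a set of at most $B$ indices, and let $y_i=y_i(k_i)$ be integers in $[0,B^r)$ for $i\in I$. Then any function of $\sum_{i\in I}y_i$ is a linear combination of at most $B^{2r}$ elements of $\mathcal P(B)$ involving only the indices in $I$.}

\smallskip\noindent
To see this, write the $y_i$ in base $B$ and add the digits in each of the $r$ positions separately. The function depends only on these $r$ digit sums, each of which lies in $[0,B^2)$. Its Fourier expansion on $(\Z/B^2\Z)^r$ has the required form.

Suppose $B\le w$. Split the indices into at most $2w/B$ blocks of size at most $B$, and apply $(*)$ with $r=4$ to each block. This writes any element of $\mathcal P(B^2)$ in terms of at most $\exp(16w\log B/B)$ elements of $\mathcal P(B)$.

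Fix $v\ge2$ so large that $B_0=2^v$ satisfies $32\log B_0/B_0\le4\eta$, where $\eta:=1/(256v^2)$. Let $B_*$ be the first term of $B_0,B_0^2,B_0^4,\dots$ that exceeds $w$, so that $B_*\le w^2$. The sum of $\log B/B$ over this sequence is at most $2\log B_0/B_0$. Hence each element of $\mathcal P(B_*)$ is a linear combination of at most $e^{4\eta w}$ elements of $\mathcal P(B_0)$.

An element of $\mathcal P(B_0)$ is a function of a sum $\sum_i y_i(k_i)$ with $0\le y_i<2^{2v}$. So it is a function of $2v$ binary digit sums, each a sum of $w$ independent variables with values in $\{0,1\}$. By Hoeffding's inequality \cite{ho}, such a sum differs from its mean by more than $\lambda$ with probability at most $2e^{-2\lambda^2/w}$. Taking $\lambda=w/(8v)$, we see that all the digit sums are within $\lambda$ of their means outside a set of density $4ve^{-8\eta w}$. Within these ranges, interpolate by a polynomial of degree at most $2\lambda$ in each digit sum. Its total degree is at most $w/2$, so it is low. Consequently each element of $\mathcal P(B_*)$ agrees with a low function outside a set of density $4ve^{-4\eta w}$.

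Finally, write $k/n\equiv\sum_i\xi_i\pmod1$ with $\xi_i=\xi_i(k_i)\in[0,1)$. Put $Y=\lceil e^{\eta w}\rceil$ and $y_i=\lfloor Y\xi_i\rfloor$. Then
\[
\{k/n\}=\sum_i\xi_i-\Bigl\lfloor\frac1Y\sum_iy_i\Bigr\rfloor
\]
unless $\{k/n\}<w/Y$, which happens on a set of density at most $w/Y+1/n$. The first term on the right is low. By $(*)$, the second is a linear combination of at most $(YB_*)^2$ elements of $\mathcal P(B_*)$. The total exceptional density is thus
\[
O\bigl(we^{-\eta w}+2^{-w}+w^4e^{-2\eta w}\bigr)=O(e^{-\eta w/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
We start with the upper bound. Off the multiples of $M$, the function $\sigma(k)$ equals $1-2\{k/M\}$ if $M$ is even, and $2\{\frac{k+M}{2M}\}-2\{\frac k{2M}\}$ if $M$ is odd. By Lemma \ref{upper} and \eqref{gamma}, $\gamma$ is a linear combination of $O(Me^{-c\,\omega(M)})$ progressions. Since $\gamma$ is odd, it is a linear combination of equally many functions
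\begin{equation}\label{atoms}
g_{r,h}(k):=\chi(k\equiv r\bmod h)-\chi(k\equiv-r\bmod h).
\end{equation}
Apply Proposition \ref{key} to $g_{r,h}$, with period $h$. If $dh$ is even, the first sum in \eqref{main} runs over $0<k<h/2$. If $dh$ is odd, it runs over even $k$ with $0<k<h$. In either case it has at most one non-zero term. The upper bound follows from $\oD^{\,*}_d(a,M)=S_d(\gamma)$ and linearity.

We turn to the lower bound. By Proposition \ref{reduce}, both $G$ and $(-1)^kG(k)$ are linear combinations of $O(\ell)$ progressions, and both are bounded by $2$. Note that $G=\gamma$ for even $d$, and $G(k)=\frac12(1+(-1)^k)\gamma(k)$ for odd $d$.

If $M$ is odd, then $\Pi_MG$ is $\gamma$ or $\gamma/2$. The root of unity $\zeta=e(\frac{M-1}{2M})$ has order $M$, and \eqref{fourier} gives
\[
M|\widehat\gamma(\zeta)|=2\cot\frac{\pi}{2M}\cos\frac{\pi a}M\ge M-2a\ge L.
\]
Now apply Lemma \ref{lower}.

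If $M$ is even, choose $t\in\{1,2\}$ with $|\cos(2\pi ta/M)|\ge\frac12$, and put $\zeta=e(t/M)$. For large $M$, \eqref{fourier} gives $|\widehat\gamma(-\zeta)|\gg1$ and $\widehat\gamma(\zeta)=O(M^{-2})$. So the Fourier coefficient of $(-1)^kG(k)$ at $\zeta$ is $\gg1$ in absolute value, and Lemma \ref{lower} with $n=M/t$ gives $\ell\gg2^{-\omega(M)}M$. For bounded $M$ it suffices that $\ell\ge1$ when $L\ge1$. This proves \eqref{bounds}.

It remains to prove that $\ell\ge L$ in the stated cases. As $L=0$ for $M=2$, let $M$ be odd. A real phase which is not a progression changes sign under translation by $h$ or by $2h$. It then changes sign under translation by $Mh$ or $2Mh$, so $\Pi_M$ annihilates it. Applying $\Pi_M$ in Proposition \ref{reduce}, we obtain $\gamma=F+F'$ on $\Z/M\Z$. Here $F$ is supported on at most $2\ell$ points, and $F'$ is an odd linear combination of indicator functions of cosets with more than one element. The support of $\gamma$ is an interval of $2L$ residues.

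If $M$ is prime, then $F'$ is constant and odd, hence zero. So $\ell\ge L$.

Suppose next that $2L\le4^{-w}M$, where $w=\omega(M)$. Choose the $h_p$ independently and uniformly among the elements of order $p$. Take a non-zero vector $(\epsilon_p)\in\{0,\pm1\}^w$, and let $n$ be the product of the $p$ with $\epsilon_p\ne0$. Then $\sum\epsilon_ph_p$ is uniformly distributed over the $\varphi(n)$ elements of order $n$, where $\varphi$ is Euler's function. The probability that it has a representative in $(-2L,2L)$ is less than $4Ln/(M\varphi(n))$. Summed over the vectors up to sign, these probabilities total less than
\[
\frac{2L}M\prod_{p\mid M}\Bigl(1+\frac{2p}{p-1}\Bigr)\le\frac{2L}M4^w\le1.
\]
So for some choice of the $h_p$, the $2^w$ translates of $\gamma$ that make up $\nabla\gamma$ have disjoint supports. Since $\nabla\gamma=\nabla F$, we conclude that $2^w\cdot2L\le2^w\cdot2\ell$.
\end{proof}

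For Theorem \ref{twisted} we need a lower bound that allows arbitrary phases. These are known elsewhere as stabilizer states. The last step of the next proof is the coherence argument of \cite{de}.

\begin{lemma}\label{short}
Let $H$ be a linear combination of $K$ phases, and suppose that $H$ has period $n$. Suppose that its support modulo $n$ has $S$ elements and is contained in four intervals, each with at most $n^{1/3}/8$ elements. Then $K\ge S/16$.
\end{lemma}

\begin{proof}
We may assume $S\geq1$, so that $n\geq512$. For $(s,t)\in\Z\times\Q$ put $U(s,t)F(k):=e(tk)F(k+s)$. Up to scalars, these operators multiply according to addition of the pairs $(s,t)$.

A phase $\phi$ is an eigenvector of $U(0,1/h)$, and also of $U(h,t_0)$ when $e(ht_0)=\beta^{-1}$. The two pairs generate a lattice $\Lambda\subset\Q^2$ of covolume $1$, which is therefore self-dual for the form $st'-s't$. The lattice $\Lambda_0=n\Z\times\Z$ has dual $\Lambda_0^*=\Z\times n^{-1}\Z$. The operators coming from $\Lambda_0^*$ commute with $\Pi_n$, and those coming from $\Lambda_0$ fix $\Pi_n\phi$. Hence $\Pi_n\phi$, if non-zero, is an eigenvector for every element of
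\[
\Lambda':=(\Lambda\cap\Lambda_0^*)+\Lambda_0.
\]
The dual of $\Lambda'$ is $(\Lambda+\Lambda_0)\cap\Lambda_0^*=\Lambda'$. So $\Lambda'$ has covolume $1$, and $\Lambda'/\Lambda_0$ has order $n$. Note that $H=\Pi_nH$ is a linear combination of $K$ functions $\Pi_n\phi$.

Either $n=n_1n_2$ with $n_1,n_2\ge n^{1/3}$, or $n$ has a prime factor $p>n^{2/3}$.

In the first case, let $V(F)$ be the span of the functions $U(s,t)F$ with $(s,t)\in n_1^{-1}\Lambda_0$. The group $\Lambda'/\Lambda_0$ has a subgroup of order $n_1$. This subgroup lies in $n_1^{-1}\Lambda_0/\Lambda_0$, which has order $n_1^2$. Thus $\dim V(\Pi_n\phi)\le n_1$, and so $\dim V(H)\le n_1K$.

On the other hand, $V(H)$ is spanned by the restrictions of $H$ to classes modulo $n_1$, together with their translates by multiples of $n_2$. Each class modulo $n_1$ or $n_2$ contains at most four points of the support of $H$. So each spanning function is supported on at most four points, while their supports together cover at least $n_1S/4$ points. A basis chosen from them covers the same points. Hence $\dim V(H)\ge n_1S/16$, as required.

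In the second case, $p$ is odd and $\Z/n\Z=\Z/p\Z\times\Z/(n/p)\Z$. An element of order $p$ in $\Lambda'/\Lambda_0$ gives an operator acting on the first factor only. There its eigenspaces are lines, each spanned by a point mass or by a function $p^{-1/2}e((Ak^2+Bk)/p)$. So there are unit vectors $\psi_1,\dots,\psi_K$ of these two types whose span contains the restriction of $H$ to every class modulo $n/p$.

By the evaluation of Gauss sums, distinct vectors of these types have inner product at most $p^{-1/2}$ in absolute value. Any set of at most $\sqrt p$ of them has a strictly diagonally dominant Gram matrix, and so is linearly independent. We may assume $K<S$, and then $K+S\le n^{1/3}<\sqrt p$. It follows that, for each residue modulo $p$ of a point in the support of $H$, the point mass at that residue is one of the $\psi_i$. There are at least $S/4$ such residues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
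Since $\ell'\ge1$ when $L\ge1$, we may assume that $L$ is large. Put $n=2M$, and let $B$ be the largest even integer with $B\le\min(L,n^{1/3}/8-1)$. Set
\[
\delta(k):=\sigma(k+B)-\sigma(k)+\chi(M\text{ even})\frac{2B}M,\qquad
H(k):=\chi(k\text{ even})\bigl(\delta(k-a)+\delta(k+a)\bigr).
\]
For even $k$ we have $\sigma(k-a)+\sigma(k+a)=(-1)^{a+1}G(k)$. Translates, reflections and restrictions to the even integers of phases are multiples of phases. By Proposition \ref{reduce}, $H$ is therefore a linear combination of at most $4\ell'+1$ phases.

The function $H$ has period $n$. Since $\delta(k)=0$ unless $[k,k+B]$ contains a multiple of $M$, the support of $H$ modulo $n$ lies in four intervals of $B+1$ integers. Now let $a-B<k<a$. Then $\delta(k-a)=2$. We also have $\delta(k+a)\ge0$. This holds at every integer if $M$ is even. If $M$ is odd, it follows from $0<k+a+B<2a+L\le M$. So the support of $H$ has at least $B/2-1$ elements, and Lemma \ref{short} gives $\ell'\gg B\gg\min(L,M^{1/3})$.

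For the second assertion we use \cite[Section 2]{bl2}. It shows that, for $d=1,2$, the function $\oR_d(-1;q)$ is mock of weight $\frac32$, with $g$ in \eqref{completion} a non-zero multiple of $\sum_{n\in\Z}(-1)^{dn}q^{n^2}$. Its tail is thus a non-zero multiple of $\sum_{n\ge1}(-1)^{dn}nq^{-n^2}$. If $M$ is even and $\oD_d(a,M)$ has the form \eqref{shape}, then so does $\oR_d(-1;q)$, by Theorem \ref{formula}. This contradicts \eqref{span}, because every series \eqref{tail} has bounded coefficients.
\end{proof}

\section{Pairs and small moduli}

We first explain why pairs behave so differently from single deviations. In the notation \eqref{atoms}, the recurrence \eqref{rec} gives
\[
\gamma_{a,M}+\gamma_{a-1,M}=g_{a,M}-g_{a-1,M}.
\]
Consequently
\[
\oD_d(a,M)+\oD_d(a-1,M)=S_d(g_{a,M})-S_d(g_{a-1,M}).
\]
By Proposition \ref{key}, this involves at most two Appell--Lerch series. We thus recover the decompositions of \cite{aos,lo}, with theta quotients that are now free of roots of unity.

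The smallest odd modulus for which two series do not suffice is $7$. Theorems \ref{formula} and \ref{optimal} give the following.

\begin{corollary}
For generic $z$ we have
\begin{align*}
\oD_1(0,7)={}&4q^{-1}m(q^{35},q^{98},z)-4q^{-4}m(q^{21},q^{98},z)+4q^{-9}m(q^7,q^{98},z)\\
&+4\frac{J_2}{J_1^2}\sum_{k=1}^6(-1)^{k+1}\Theta_k^7(z).
\end{align*}
There is no expression \eqref{shape} for $\oD_1(0,7)$ with $K\le2$ and $\alpha_i,\beta_i=\pm1$.
\end{corollary}

For composite $M$ a saving appears already at $M=9$ and $a=0$, where $L=4$. Comparing values at $k=1,2,3,4$ shows that $\gamma_{0,9}=2g_{1,3}+2g_{3,9}-4g_{4,9}$. So three series suffice, by Proposition \ref{key}.

\begin{corollary}
For generic $z$ we have
\begin{align*}
\oD_2(0,9)={}&-4q^{-1}m(q^3,q^{18},z)-4q^{-9}m(q^{27},q^{162},z)-8q^{-16}m(q^9,q^{162},z)\\
&+4\frac{J_2}{J_1^2}\bigl(\Theta_2^3(z)+\Theta_6^9(z)-2\Theta_8^9(z)\bigr).
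\end{align*}
\end{corollary}

\end{document}
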